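\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{The Natural Limit of Dynamic Cell-Probe Lower Bounds}
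\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since 2012, the highest cell-probe lower bound for an explicit dynamic problem has been $\Omega((\log n/\log\log n)^2)$. We prove, with no unproven assumption, that this is exactly where a broad class of arguments must stop. Call a lower bound proof \emph{natural} if it rests on a property that many dynamic problems share, and that a constant-depth circuit of quasi-polynomial size can recognize from the table of answers. We show that natural proofs give amortized lower bounds of $\Omega((\log n/\log\log n)^2)$, and can never give $\omega((\log n/\log\log n)^2)$.

The barrier comes from a data structure. For every constant $c$, we construct a random dynamic problem whose answers on any $n^c$ operation sequences are \emph{exactly} independent and uniform, and which can always be solved deterministically in $O((\log n/\log\log n)^2)$ amortized time. This is a dynamic counterpart of Siegel's hash function. It is optimal, as is its trade-off between update time and query time.
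\end{abstract}

\section{Introduction}

In the cell-probe model, a data structure pays only for its memory accesses, so lower bounds in this model hold on essentially any machine. They have risen slowly. Fredman and Saks~\cite{FS89} proved $\Omega(\log n/\log\log n)$ per operation. \Patrascu{} and Demaine~\cite{PD06} proved $\Omega(\log n)$, and Alman, Wang and Yu~\cite{AWY18} used online communication to extend that bound to data structures that do barely better than guessing. In 2012, Larsen~\cite{Lar12} reached $\Omega((\log n/\log\log n)^2)$. His bound has since been extended to amortized time~\cite{WY16} and, following~\cite{LWY18}, to Boolean problems~\cite{Ko26a,Ko26b}. It has not been improved, even by a slowly growing factor.

Is this an accident of the particular proofs? Ko~\cite{Ko26a} argues informally that the chronogram method can go no further. Still, a dynamic problem offers an adversary much that these proofs leave unused. Its answers may depend on all earlier updates jointly, and each state has exponentially many futures that could be compared with one another. In this paper we show that, for a large class of arguments, none of this helps.

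\subsection{Natural Proofs for Dynamic Problems}

We view a dynamic problem as a table that lists the correct answer for every sequence of updates followed by a query. A typical lower bound proof first shows that the answers are unpredictable in some sense: for example, many answers together determine a block of updates. It then shows that \emph{every} table with this property needs slow data structures. Usually a random table has the property as well.

Following Razborov and Rudich~\cite{RR97}, we call a property \emph{natural} if, for some constant $a$,
\begin{itemize}
\item it holds for at least a $2^{-n^a}$ fraction of all tables, and
\item it is computed from the table by a constant-depth circuit of size $2^{n^a}$.
\end{itemize}
The table has $2^{\Theta(n\log n)}$ bits, so this size is quasi-polynomial. Such a property may use any constant number of alternating quantifiers over polynomial-size families of operation sequences. Our main theorem is the following.

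\begin{theorem}\label{thm:barrier}
Every natural property, of Boolean or of word-valued problems, holds for some problem that has a deterministic data structure with amortized update time and worst-case query time $O((\log n/\log\log n)^2)$.
\end{theorem}

The hidden constant depends on $a$ and on the depth. Thus no natural property implies an amortized lower bound of $\omega((\log n/\log\log n)^2)$, let alone $\Omega(\log^2 n)$ or $n^{\Omega(1)}$. Unlike the general barrier of Razborov and Rudich, this needs no cryptographic assumption.

\subsection{Independent Dynamic Problems}

A distribution over problems is \emph{$k$-wise independent} if any $k$ entries of the table are independent and uniform. The barrier follows from the fact that such problems can be easy.

\begin{theorem}\label{thm:ds}
For every constant $c$ and every integer $b$ with $128\le b\le\sqrt n$, there is an $n^c$-wise independent distribution over word-valued problems with the following property. Every problem in its support has a deterministic data structure with worst-case query time $O(\log_b^2 n)$ and amortized update time $O(b^2\log_b n+\log_b^2 n)$.
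\end{theorem}

For $b=\lceil\log^{1/3}n\rceil$, both times are $O((\log n/\log\log n)^2)$. The $n^c$ operation sequences are arbitrary. They may branch from one another at any times, and share or rearrange any of their pieces.

\subsection{A Matching Lower Bound}

The barrier is attained already at depth two, for Boolean answers and for any constant advantage over guessing.

\begin{theorem}\label{thm:lb}
There is a property $\Pi$ of Boolean problems, computed by a CNF of size $2^{O(n^2)}$, that holds with probability $1-o(1)$ under every $n^2$-wise independent distribution. There is also a distribution over sequences of $O(n)$ operations such that the following holds for every constant $\delta>0$.

Suppose that a randomized data structure for a problem in $\Pi$ answers an expected $(\frac12+\delta)$ fraction of the queries correctly. Suppose that it makes at most $sn$ probes in expectation, and at most $tn$ in expectation during queries, where $2\le s\le n^{1/10}$ and $t\le s$. Then $t=\Omega((\log n/\log s)^2)$. In particular, $s=\Omega((\log n/\log\log n)^2)$.
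\end{theorem}

\subsection{Further Results}

Theorems~\ref{thm:ds} and~\ref{thm:lb} agree along the trade-off curve.

\begin{corollary}\label{cor:tradeoff}
Let $c\ge2$ be a constant and $\log^3n\le t_u\le n^{1/11}$. The best query time achievable for an $n^c$-wise independent distribution of problems with amortized update time $O(t_u)$ is $\Theta((\log n/\log t_u)^2)$.
\end{corollary}

Some proofs use exponentially small discrepancy, which a constant-depth circuit need not be able to measure. Because our independence is exact, the barrier also covers properties that random problems are shown to have by the moment method.

\begin{corollary}\label{cor:moments}
Let $Q$ be a real polynomial of degree $n^{O(1)}$ in the bits of the table. Some problem with the running times of Theorem~\ref{thm:barrier} has $Q$ at most its average over all problems. For instance, given any $2^{n^a}$ sets $Z$ of table entries, some such $\pm1$-valued problem $F$ has $|\sum_{\nu\in Z}F(\nu)|\le3\sqrt{n^a|Z|}$ for all of these sets.
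\end{corollary}

\paragraph{What is not proved.}
We do not obtain a higher lower bound for an explicit problem, and the barrier leaves three ways to try. First, our data structure occasionally performs a large rebuild, so an argument that truly needs \emph{worst-case} update time is not excluded. Second, a proof could use identities that random tables lack, such as linearity or the fact that updates commute. Third, it could use a test that has neither constant depth nor low degree. Note that an array problem whose positions are updated in a fixed order, as in the hard distributions of~\cite{AWY18,Ko26b}, is simply a problem in our sense.

\subsection{Our Technique and Related Work}

\subsubsection{Barriers}

For static problems, Siegel~\cite{Sie04} showed that highly independent functions can be evaluated in about as few probes as cell sampling permits. Stronger static lower bounds are connected to matrix rigidity~\cite{DGW19} and to attacks on local pseudorandom generators~\cite{KPI25}. For a \emph{decomposable} dynamic problem, the logarithmic method~\cite{BS80} turns static data structures into dynamic ones, so static barriers carry over. That reasoning does not apply to general problems, and decomposable problems are far from independent. To our knowledge, Theorem~\ref{thm:barrier} is the first unconditional barrier for general dynamic problems.

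The passage from independence to a barrier uses Braverman's theorem~\cite{Bra10}. Loff, Sherif, Talebanfard and Ugazio~\cite{LSTU26} take the same route to limit natural proofs against constant-depth circuits. Our contribution is the data structure.

\subsubsection{Hashing}

We arrange the updates in epochs as in~\cite{BS80}. Each epoch is read through an expander with random coefficients, as in~\cite{Sie04,LPP23}. Extending a random function to long inputs by expansion appears in~\cite{MT07,CPT15}, where an evaluation reads the whole input. Here the input is a growing history, and each evaluation may read only polylogarithmically many words. The digests that we compute play a role similar to the symbols of a tree code~\cite{Sch96}.

\subsubsection{Lower Bounds}

The proof of Theorem~\ref{thm:lb} puts known ideas into natural form. It uses the chronogram~\cite{FS89}, cell sampling~\cite{Sie04,PTW10,Lar12}, and Ko's ideas of checking a simulated query against the true memory and accepting queries with equal probability~\cite{Ko26a,Ko26b}.

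\subsection{Organization}

Section~\ref{sec:model} defines the model and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:ds} constructs the data structure, and Section~\ref{sec:barrier} derives the barrier. Section~\ref{sec:lb} proves the matching lower bound.

\section{The Model}\label{sec:model}

Throughout, $n$ is sufficiently large and the word size satisfies $3\log n\le w=O(\log n)$. Logarithms are to base two unless marked. We identify words with elements of the field $\F$ of size $2^w$.

A \emph{dynamic problem} is a function $F$ on the nonempty strings of at most $n$ words. The value $F(u_1\cdots u_\tau q)$ is the answer to query $q$ after updates $u_1,\ldots,u_\tau$. The problem is \emph{word-valued} if its answers lie in $\F$, and \emph{Boolean} if they lie in $\{-1,1\}$. A word-valued problem gives a Boolean one by keeping the first bit of each answer. This preserves $k$-wise independence.

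A data structure has $2^w$ cells of $w$ bits, and keeps nothing else between operations. It pays one unit for each cell that it reads or writes. As usual in this model, its algorithms may depend arbitrarily on $F$. It has amortized update time $t_u$ if the first $\tau$ updates always cost at most $\tau t_u$ probes. Queries are read-only in our upper bound, and may write in our lower bound.

We write $\mu\preceq\nu$ if $\mu$ is a \emph{nonempty} prefix of $\nu$, possibly $\nu$ itself. A \emph{tree} is a set of nonempty strings that is closed under taking such prefixes.

\section{Proof Overviews}\label{sec:overview}

\subsection{The Data Structure}

Two failed attempts show what has to be overcome. The first keeps one digest of $O(\log n)$ bits, and replaces it by a random function of the digest and the next update. This takes constant time, and any $n^c$ answers are statistically close to uniform. However, two histories with the same digest have identical futures, and a constant-depth circuit can find such a pair.

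The second attempt splits the history into epochs of geometrically decreasing size and stores a Siegel table for each. A query adds up one value from each table. Let $P,P'$ be two contents of an old epoch, and let $Z,Z'$ be two contents of a recent one. Then the answers on $PZq$, $PZ'q$, $P'Zq$ and $P'Z'q$ sum to zero.

Our construction has a random key $f$, which is a function on digests. It makes two passes over the epochs.
\begin{enumerate}
\item The first pass goes from the newest epoch to the oldest. At each epoch, the current digest selects $O(\log_b n)$ table entries, and these determine the next digest. The digest always has $O(\log n)$ bits.
\item The second pass evaluates $f$ at the final digest, and returns from the oldest epoch to the newest. At each epoch it adds a linear combination of table entries.
\end{enumerate}
Every update runs both passes too, and records the intermediate values. When an epoch is formed, its table is filled with linear combinations of the values recorded by its updates. In this way a recent table depends on all older tables, and no new reads of those tables are needed to build it.

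Each answer is linear in $f$, so we must show that no short combination of answers vanishes. Consider the tree of histories involved in such a combination. The tables spread the combination over most nodes of this tree. Moreover, most nodes have a digest of their own, because forcing a collision takes the freedom of several updates. Some value of $f$ therefore survives.

A direct union bound cannot prove these two claims, since the same table is reused in many branches. We also cannot lose a constant fraction of the nodes at each of the $\log_b n$ levels. Instead, we fix the levels one at a time, and maintain a \emph{weighted count} of all combinations in which each lost node is heavily penalized. Each level changes the weight per node by only a constant factor. The total change is polynomial in $n$, and a constant number of extra words in the digest absorbs it.

\subsection{The Lower Bound}

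A fast data structure has an epoch that a typical query rarely reads. After sampling the cells of that epoch, we find $n$ contents of the epoch that leave the same sample. A single simulation then predicts many answers for each of these contents. The simulation, and the sets of queries on which it is valid, have a short description. The property $\Pi$ forbids all such descriptions.

\section{The Data Structure}\label{sec:ds}

\begin{restate}[Theorem~\ref{thm:ds}]
For every constant $c$ and every integer $128\le b\le\sqrt n$, there is an $n^c$-wise independent distribution over word-valued problems, each having worst-case query time $O(\log_b^2 n)$ and amortized update time $O(b^2\log_b n+\log_b^2 n)$.
\end{restate}

We may assume that $c$ is a positive integer. Set
\[
N=n^{c+1},\qquad y=2^{4w},\qquad d=c+10,\qquad D=2^{dw},\qquad
\ell=\lceil\log_b n\rceil,\qquad t=\left\lceil\frac{2(d+3)w}{\log b}\right\rceil .
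\]
Then $D\ge y^2N$, and both $\ell$ and $t$ are $O(\log_b n)$. Let $\K$ be the extension field of $\F$ of size $D$. Its elements fit in $d=O(1)$ words, and serve both as digests and as values. Let $\Tr:\K\to\F$ be the trace, which is $\F$-linear and onto.

\subsection{Step One: Hashing an Epoch Locally}

Fix a level $i\in[\ell]$ and let $L=b^i$. A table of this level has $bL\le n^2$ positions. Let $\cP$ be the set of strings of length less than $L$, including the empty string. Note that $|\cP|\le2^{wL}$.

\begin{lemma}\label{lem:expander}
There are sets $S(v)\subseteq[bL]$ of size at most $t$, for $v\in\K$, such that $S(A):=\bigcup_{v\in A}S(v)$ has size at least $3|A|$ whenever $|A|\le L$.
\end{lemma}

\begin{proof}
Form each $S(v)$ from $t$ independent uniform positions. The probability that some set $A$ of size $a\le L$ has $S(A)$ inside a set of $3a$ positions is at most
\[
D^a(bL)^{3a}(3/b)^{ta}\le\left(2^{dw}\cdot2^{2w}\cdot b^{-t/2}\right)^a\le2^{-wa}.
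\]
These bounds sum to less than one.
\end{proof}

\begin{lemma}\label{lem:code}
There is a map $C:\cP\to\K^{bL}$ with the following property. Every nonempty $\cP'\subseteq\cP$ of size at most $N$ contains a string $P$ such that fewer than $2L$ positions $p$ satisfy $C(P)[p]=C(P')[p]$ for some $P'\in\cP'\setminus\{P\}$.
\end{lemma}

\begin{proof}
Choose $C$ uniformly. Fix a set $\cP'$ of size $r$ and reveal its $rbL$ entries one by one. Call an entry a \emph{repeat} if it equals an earlier entry in the same position. Given the past, this has probability at most $N/D$.

If $\cP'$ violates the lemma, then at least $2rL$ entries lie in groups of two or more equal entries, so there are at least $rL$ repeats. This has probability at most $\binom{rbL}{rL}(N/D)^{rL}\le(ebN/D)^{rL}$. Summing over all sets gives at most $\sum_{r\ge1}(eb2^wN/D)^{rL}<1$.
\end{proof}

Fix such $S$ and $C$. Choose a uniformly random map $\Gamma:\cP\to\K^{bL}$, and let $E(P)$ be the table whose entry in position $p$ is $(C(P)[p],\Gamma(P)[p])$. The \emph{view} of a pair $(P,v)\in\cP\times\K$ consists of $v$ and the entries of $E(P)$ in positions $S(v)$. Choose a uniformly random function from views to $\K$, and let $H(P,v)$ be its value on the view of $(P,v)$. Thus $H(P,v)$ can be computed from $v$ and $t$ entries of $E(P)$.

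\begin{lemma}\label{lem:hash}
For every set $\cS\subseteq\cP\times\K$ of size at most $N$,
\[
\E\left[y^{2(|\cS|-|H(\cS)|)}\right]\le4^{|\cS|}.
\]
\end{lemma}

\begin{proof}
List the strings occurring in $\cS$ as $P_1,\ldots,P_r$, choosing them from last to first by Lemma~\ref{lem:code}. Let $B_j$ be the set of positions where $C(P_j)$ agrees with some $C(P_{j'})$, $j'<j$. Then $|B_j|<2L$.

Call $(P_j,v)\in\cS$ \emph{stale} if it has the same view as some $(P_{j'},v)\in\cS$ with $j'<j$. The number of distinct views is $|\cS|$ minus the number of stale pairs. A stale pair has $S(v)\subseteq B_j$, and by Lemma~\ref{lem:expander} fewer than $L$ values $v$ satisfy this.

Let $A$ be any set of such values, and condition on $\Gamma(P_1),\ldots,\Gamma(P_{j-1})$. For all pairs $(P_j,v)$ with $v\in A$ to be stale, each entry of $\Gamma(P_j)$ in $S(A)$ must match one of at most $N$ earlier entries. This has probability at most $(N/D)^{|S(A)|}\le(N/D)^{|A|}$. Suppose that $P_j$ occurs in $n_j$ pairs, of which $\rho_j$ are stale. Summing over $A$ shows that the conditional expectation of $y^{2\rho_j}$ is at most $(1+y^2N/D)^{n_j}\le2^{n_j}$. Hence $\E[y^{2\sum_j\rho_j}]\le2^{|\cS|}$.

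Now condition on $\Gamma$ and reveal the hash values of the distinct views one by one. Each repeats an earlier value with probability at most $N/D$. This contributes a further factor of at most $(1+y^2N/D)^{|\cS|}\le2^{|\cS|}$.
\end{proof}

\subsection{Step Two: The Problem and Its Data Structure}

Each level $i$ has sets $S_i$, tables $E_i$ and a hash function $H_i$ as in Step One. It also has two families of coefficients in $\K$:
\begin{itemize}
\item $\psi_i(v,p)$, for $v\in\K$ and $p\in S_i(v)$;
\item $G_i(P,p,\mu)$, for each string $P$ of length less than $b^i$, position $p$, and prefix $\mu\preceq P$.
\end{itemize}
Step Three fixes all of these objects once and for all. The only randomness left will be the key.

For a nonempty string $\nu$ of length at most $b^i$ and a function $f:\K\to\K$, we define a digest $V_i(\nu)$ and a value $R_i^f(\nu)$. At level zero, $V_0(q)=q$ and $R_0^f(q)=f(q)$. For $i\ge1$, there is a unique \emph{split} $\nu=P\nu'$ in which $|P|$ is a multiple of $b^{i-1}$ and $1\le|\nu'|\le b^{i-1}$. Let
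\[
V_i(\nu)=H_i(P,V_{i-1}(\nu')),\qquad R_i^f(\nu)=R_{i-1}^{f_P}(\nu'),
\]
where
\begin{equation}\label{eq:fP}
f_P(v)=f(H_i(P,v))+\sum_{p\in S_i(v)}\psi_i(v,p)\,T_P^f[p],
\qquad
T_P^f[p]=\sum_{\mu\preceq P}G_i(P,p,\mu)\,f(V_i(\mu)).
\end{equation}
The problem with key $f$ is
\[
F_f(\nu)=\Tr\big(R_\ell^f(\nu)\big).
\]
Our distribution chooses $f:\K\to\K$ uniformly.

\begin{lemma}\label{lem:time}
For every choice of the level objects and of $f$, the problem $F_f$ has a deterministic data structure with worst-case query time $O(\ell t)$ and amortized update time $O(\ell t+\ell b^2)$.
\end{lemma}

\begin{proof}
After $\tau<n$ updates, write the history as $P_\ell\cdots P_1$, where $|P_i|$ is $b^{i-1}$ times the $i$th lowest base-$b$ digit of $\tau$. Define $f_\ell=f$ and $f_{i-1}=(f_i)_{P_i}$, using \eqref{eq:fP} at level $i$. The memory holds $\tau$, a log described below, and the tables $E_i(P_i)$ and $T_i:=T_{P_i}^{f_i}$ for each level. If $P_i$ is empty, its two tables are constants and need not be stored. The key and the level objects are built into the algorithms. All of this takes $O(n^2)$ cells.

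\emph{Queries.} Given $q$, set $v_0=q$ and compute $v_i=H_i(P_i,v_{i-1})$ for $i=1,\ldots,\ell$. Then set $r_\ell=f(v_\ell)$ and compute
\[
r_{i-1}=r_i+\sum_{p\in S_i(v_{i-1})}\psi_i(v_{i-1},p)\,T_i[p]\qquad(i=\ell,\ldots,1).
\]
By \eqref{eq:fP}, $r_i=f_i(v_i)$ for every $i$. The answer is therefore $\Tr(f_0(q))=\Tr(r_0)$. We read at most $t$ entries of each table.

\emph{Updates.} Given $u$, run the query algorithm on $u$, append $u,r_1,\ldots,r_\ell$ to the log, and increment $\tau$. Then rebuild the tables of each level $i$ for which $b^{i-1}$ divides $\tau$. These are the only levels at which $P_i$ or $f_i$ can have changed.

To rebuild level $i$ we need $P_i$ and the values $f_i(V_i(\mu))$ for $\mu\preceq P_i$. When the last update of $\mu$ arrived, the epochs $P_\ell,\ldots,P_{i+1}$ were the same as now. So the value $r_i$ logged by that update is exactly $f_i(V_i(\mu))$. The rebuild thus reads fewer than $b^i$ log records, taking $O(1)$ words from each, and writes $O(b^{i+1})$ words. It happens $\lfloor\tau/b^{i-1}\rfloor$ times in the first $\tau$ updates, so it costs $O(b^2)$ per update.
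\end{proof}

\subsection{Step Three: Independence}

Let $\gamma$ be an $\F$-valued function on the nonempty strings of length at most $b^i$. Since $R_i^f(\nu)$ is $\K$-linear in $f$, there is a vector $\Phi_i(\gamma)$, indexed by $\K$, such that
\[
\sum_\nu\gamma(\nu)R_i^f(\nu)=\sum_{v\in\K}\Phi_i(\gamma)[v]\,f(v)\qquad\text{for all }f.
\]
By induction on $i$, the value $R_i^f(\nu)$ involves $f$ only at the digests $V_i(\mu)$ with $\mu\preceq\nu$.

Our goal is to show that $\Phi_\ell(\gamma)\ne0$ for every sparse nonzero $\gamma$. The induction must also keep track of nodes that a higher level will use, so we allow some nodes to be marked.

\begin{definition}
A \emph{level-$i$ configuration} is a pair $\kappa=(\gamma,\cM)$, where $\gamma$ is as above and $\cM$ is a tree of strings of length at most $b^i$. Its tree $\cT(\kappa)$ consists of $\cM$ and all nonempty prefixes of strings in $\supp\,\gamma$. Its size is $|\kappa|=|\cT(\kappa)|$, and we require $1\le|\kappa|\le N$. Its \emph{footprint} and \emph{loss} are
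\[
A(\kappa)=\supp\,\Phi_i(\gamma)\ \cup\ V_i(\cM),\qquad\loss(\kappa)=|\kappa|-|A(\kappa)|.
\]
\end{definition}

We have $A(\kappa)\subseteq V_i(\cT(\kappa))$, so the loss is nonnegative. Summing over all level-$i$ configurations, define
\[
Z_i(x)=\sum_\kappa x^{|\kappa|}y^{\loss(\kappa)},\qquad x_i=2^{-2w-2}\cdot128^{-i}.
\]

\begin{lemma}\label{lem:main}
The level objects can be chosen so that $Z_i(x_i)\le1$ for all $0\le i\le\ell$.
\end{lemma}

Since $128^\ell\le b^\ell\le n^{3/2}\le2^{w/2}$, we have $x_iy>1$ for all $i\le\ell$. If $(\gamma,\emptyset)$ is a configuration with $\Phi_i(\gamma)=0$, then its loss equals its size, and its term alone exceeds one. Therefore
\begin{equation}\label{eq:nonzero}
Z_i(x_i)\le1\quad\Longrightarrow\quad\Phi_i(\gamma)\ne0\ \text{ for every level-$i$ configuration $(\gamma,\cM)$ with $\gamma\ne0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
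Choose the level objects by Lemma~\ref{lem:main}. The running times follow from Lemma~\ref{lem:time}.

Fix at most $n^c$ distinct strings of length at most $n$. They have at most $N$ nonempty prefixes. Let $\gamma\ne0$ be any $\F$-valued function supported on them. Then
\[
\sum_\nu\gamma(\nu)F_f(\nu)=\Tr\Big(\sum_v\Phi_\ell(\gamma)[v]\,f(v)\Big),
\]
and by \eqref{eq:nonzero} this is not identically zero as a function of $f$. So the $\F$-linear map that sends $f$ to its answers on these strings is onto. A uniform key therefore gives uniform answers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
At level zero every configuration has loss zero. Each of the $2^w$ strings is either absent from the tree or present in one of at most $2^{w+1}$ ways. Hence $1+Z_0(x_0)\le(1+2^{w+1}x_0)^{2^w}\le e^{1/2}<2$.

Suppose that the levels below $i$ are fixed and $Z_{i-1}(x_{i-1})\le1$. Let $L=b^i$, and drop the subscript $i$ from $S,H,\psi,G$. We first fix $\psi$, and then choose $G$ and $H$.

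\paragraph{Choosing $\psi$.}
For a vector $\Phi$ indexed by $\K$, define $\alpha(\Phi)\in\K^{bL}$ by
\[
\alpha(\Phi)[p]=\sum_{v:\,p\in S(v)}\Phi[v]\,\psi(v,p).
\]
Call a level-$(i-1)$ configuration $(\gamma,\cM)$ \emph{silent} if $\gamma\ne0$ but $\alpha(\Phi_{i-1}(\gamma))=0$. Summing over level-$(i-1)$ configurations, let
\[
Z'(x)=\sum_\kappa x^{|\kappa|}W(\kappa),\qquad
W(\kappa)=\begin{cases}y^{\loss(\kappa)+L}&\text{if $\kappa$ is silent,}\\ y^{\loss(\kappa)}&\text{otherwise.}\end{cases}
\]

Choose the entries of $\psi$ independently and uniformly. If $\Phi$ has support of size $a$, then the coordinates of $\alpha(\Phi)$ in $S(\supp\,\Phi)$ are independent and uniform. By Lemma~\ref{lem:expander},
\[
\Pr[\alpha(\Phi)=0]\le D^{-3\min\{a,L\}}.
\]
Call $\psi$ \emph{sound} if $\alpha(\Phi)\ne0$ for all $\Phi$ with $1\le|\supp\,\Phi|<L$. There are at most $D^{2a}$ vectors with support of size $a$, so $\psi$ is sound with probability at least $1-\sum_{a\ge1}D^{-a}\ge1/2$.

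By \eqref{eq:nonzero}, a configuration can be silent under a sound $\psi$ only if its vector has support of size at least $L$. So, for each $\kappa$, the probability that $\psi$ is sound and $\kappa$ is silent is at most $D^{-3L}\le y^{-L}$. It follows that
\[
\E[Z'(x_{i-1})\mid\psi\text{ is sound}]\le2\cdot2\,Z_{i-1}(x_{i-1})\le4.
\]
Fix $\psi$ with $Z'(x_{i-1})\le4$. Every configuration has size at least one, so
\begin{equation}\label{eq:Zprime}
Z'(x_{i-1}/4)\le1.
\end{equation}

\paragraph{Cutting a configuration into pieces.}
Fix a level-$i$ configuration $\kappa=(\gamma,\cM)$. Call a string $P$ \emph{active} if some string of $\cT(\kappa)$ has split $P\nu'$. For each active $P$, define $\kappa_P=(\gamma_P,\cM_P)$ on the strings $\nu'$ with $1\le|\nu'|\le b^{i-1}$ by
\[
\gamma_P(\nu')=\gamma(P\nu'),\qquad
\cM_P=\{\nu':\ P\nu'\in\cM,\text{ or }P\nu'\preceq P'\text{ for some active }P'\}.
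\]
The tree of $\kappa_P$ consists of exactly those $\nu'$ with $P\nu'\in\cT(\kappa)$. So $\kappa_P$ is a level-$(i-1)$ configuration, and $\sum_P|\kappa_P|=|\kappa|$.

Write $\Phi_P=\Phi_{i-1}(\gamma_P)$ and $\alpha_P=\alpha(\Phi_P)$. Define the set of \emph{slots}
\[
\cS=\{(P,v):P\text{ active},\ v\in A(\kappa_P)\},\qquad\text{so that}\qquad|\cS|=|\kappa|-\sum_P\loss(\kappa_P).
\]
Suppose that $\mu$ lies in $\cM$ or is a prefix of an active string, and let $\mu=Q\mu'$ be its split. Then $\mu'\in\cM_Q$. Hence $\mathrm{slot}(\mu):=(Q,V_{i-1}(\mu'))$ belongs to $\cS$, and $V_i(\mu)=H(\mathrm{slot}(\mu))$.

For active $P$ and $\mu\preceq P$, let $g(P,\mu)=\sum_p\alpha_P[p]\,G(P,p,\mu)$. Give each slot $s=(Q,v)$ the coefficient
\begin{equation}\label{eq:Psi}
\Psi[s]=\Phi_Q[v]+\sum_{\substack{P\text{ active},\ \mu\preceq P\\ \mathrm{slot}(\mu)=s}}g(P,\mu).
\end{equation}
Substituting \eqref{eq:fP} gives
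\[
\sum_\nu\gamma(\nu)R_i^f(\nu)=\sum_{P\text{ active}}\sum_v\Phi_P[v]\,f_P(v)=\sum_{s\in\cS}\Psi[s]\,f(H(s)).
\]

Call a slot \emph{marked} if it equals $\mathrm{slot}(\mu)$ for some $\mu\in\cM$. Call it \emph{dead} if it is unmarked and $\Psi[s]=0$. Call it \emph{shared} if another slot has the same value under $H$. Each slot $s$ that is neither dead nor shared contributes its own element $H(s)$ to $A(\kappa)$. Thus
\begin{equation}\label{eq:loss}
\loss(\kappa)\le\sum_P\loss(\kappa_P)+\#\{\text{dead slots}\}+\#\{\text{shared slots}\}.
\end{equation}

\paragraph{Dead and shared slots.}
Choose the entries of $G$ independently and uniformly, and choose $H$ independently as in Step One. The set $\cS$ and the vectors $\alpha_P$ do not depend on these choices.

Call a slot \emph{covered} if the sum in \eqref{eq:Psi} has a term with $\alpha_P\ne0$. The variables $g(P,\mu)$ with $\alpha_P\ne0$ are independent and uniform, and each appears in only one slot. So the coefficients of the covered slots are independent and uniform. If $X_1$ is the number of covered dead slots, then
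\[
\E\big[y^{X_1}\big]\le(1+y/D)^{|\kappa|}\le2^{|\kappa|}.
\]

Now let $s=(Q,v)$ be dead and uncovered. Then $\Phi_Q[v]=0$, so $v\in V_{i-1}(\cM_Q)$. Since $s$ is unmarked, $s=\mathrm{slot}(\mu)$ for some $\mu\notin\cM$ that is a prefix of an active string $P'$. Some string of $\cT(\kappa)$ properly extends $P'$. That string is not in $\cM$, because $\cM$ is a tree and $\mu\notin\cM$. It is therefore a prefix of a string in $\supp\,\gamma$. Let $P\nu'$ be the split of this last string. Then $P$ is active, $\mu\preceq P$ and $\gamma_P\ne0$. As $s$ is uncovered, $\alpha_P=0$, so $\kappa_P$ is silent. Each $P$ has fewer than $L$ nonempty prefixes. Hence the number of uncovered dead slots is at most $L$ times the number of silent pieces.

Finally, the number $X_2$ of shared slots is at most $2(|\cS|-|H(\cS)|)$. Lemma~\ref{lem:hash} gives $\E[y^{X_2}]\le4^{|\kappa|}$. The variable $X_1$ depends only on $G$, and $X_2$ only on $H$. Combining these bounds with \eqref{eq:loss},
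\begin{equation}\label{eq:one}
\E\big[y^{\loss(\kappa)}\big]\le8^{|\kappa|}\prod_{P\text{ active}}W(\kappa_P).
\end{equation}

\paragraph{Summing over configurations.}
The family of pieces $(\kappa_P)$ determines $\gamma$ and $\cT(\kappa)$, and leaves at most $2^{|\kappa|}$ choices for $\cM$. Put $z=16x_i=x_{i-1}/8$. By \eqref{eq:one},
\[
\E[Z_i(x_i)]\le\sum_{\text{families}}\ \prod_Pz^{|\kappa_P|}W(\kappa_P).
\]
A family consists of a root piece, for the empty string $P$, together with an optional subfamily attached to each node of length $b^{i-1}$ in that piece. The nesting depth is at most $b$. Let $Y_j$ be the total weight of all such objects of depth at most $j$, with $Y_0=0$. Then
\[
Y_j\le\sum_{\kappa'}z^{|\kappa'|}W(\kappa')(1+Y_{j-1})^{|\kappa'|}=Z'\big(z(1+Y_{j-1})\big).
\]
By \eqref{eq:Zprime} and induction on $j$, every $Y_j$ is at most one. So $\E[Z_i(x_i)]\le1$, and some choice of $G$, $E$ and $H$ has $Z_i(x_i)\le1$.
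\end{proof}

\section{The Barrier}\label{sec:barrier}

We use the following theorem.

\begin{theorem}[Braverman~\cite{Bra10}]\label{thm:braverman}
For every depth $h$ there is a constant $C_h$ such that the following holds for all $m\ge2$ and $0<\epsilon\le1/2$. If a distribution on bit strings is $(\log(m/\epsilon))^{C_h}$-wise independent, then every AND/OR/NOT circuit of depth $h$ and size $m$ accepts it with probability within $\epsilon$ of its acceptance probability on uniform strings.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let the property have depth $h$, size at most $2^{n^a}$ and density at least $2^{-n^a}$. Take $\epsilon=2^{-n^a-1}$ and a constant $c$ with $n^c\ge(2n^a+1)^{C_h}$. Apply Theorem~\ref{thm:ds} with this $c$ and with $b=\lceil\log^{1/3}n\rceil$. In the Boolean case, keep the first bit of each answer.

The bits of the resulting table are $n^c$-wise independent. By Theorem~\ref{thm:braverman}, the property holds with probability at least $2^{-n^a}-\epsilon>0$. Every problem in the support has the required running times.
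\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Use the same distribution with $n^c$ at least the degree of $Q$. The expectation of $Q$ is then the same as for a uniform table, and some problem in the support attains at most this value.

For the example, we may take $a$ to be an integer and the sets to be nonempty. Let $R=n^a$ and
\[
Q=\sum_Z\Big(\sum_{\nu\in Z}F(\nu)\Big)^{2R}\Big/(9R|Z|)^R.
\]
A sum of $|Z|$ independent signs has $2R$th moment at most $(2R|Z|)^R$. So the average of $Q$ is at most $2^R(2/9)^R<1$. When $Q<1$, all of the claimed inequalities hold.
\end{proof}

\section{The Matching Lower Bound}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. In this section $t$ denotes the query cost from that theorem.

\subsection{Step One: The Property}

Fix a set $\cQ$ of $n$ queries.

\begin{definition}
An \emph{obstruction} consists of:
\begin{enumerate}
\item distinct update strings $z_1,\ldots,z_n$ of a common length less than $n$, which agree outside one window of at most $\sqrt n$ consecutive positions;
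\item for each $q\in\cQ$, a value $g_q\in\{-1,0,1\}$ and a set $A_q$ of at most $n^{1/5}$ addresses;
\item for each $a\in[n]$, sets $C'_a\subseteq C_a$ of at most $n^{2/3}$ addresses and an integer $0\le i_a\le n$.
\end{enumerate}
Let $\cR_a=\{q\in\cQ:\ A_q\cap C_a\subseteq C'_a\text{ and }|A_q\cap C_a|=i_a\}$. A Boolean problem $F$ \emph{matches} the obstruction if
\[
\sum_{q\in\cR_a}g_qF(z_aq)\ge n^{9/10}\qquad\text{for every }a\in[n].
\]
The property $\Pi$ is that $F$ matches no obstruction.
\end{definition}

There are $2^{O(wn^{5/3})}$ obstructions, and each involves $n^2$ entries of the table. So $\Pi$ is a CNF of size $2^{O(n^2)}$.

Under an $n^2$-wise independent distribution, the $n$ sums of a fixed obstruction are independent. By Hoeffding's inequality, each reaches $n^{9/10}$ with probability at most $\exp(-n^{4/5}/2)$. The obstruction is thus matched with probability at most $\exp(-n^{9/5}/2)$. A union bound shows that $\Pi$ holds with probability $1-o(1)$.

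\subsection{Step Two: Identifying an Epoch}

The hard sequence has $n$ rounds. Each round is a uniform query from $\cQ$ followed by a uniform update, and the last update is omitted. Consider a data structure for $F$ as in Theorem~\ref{thm:lb}. Set
\[
\lambda=5/\delta,\qquad B=\lceil40\lambda s\rceil,\qquad J=\{j:n^{1/4}\le B^j\le n^{1/2}\},\qquad r=\lfloor\lambda t/|J|\rfloor.
\]
Since $B\le n^{1/4}$, we have $|J|\ge\log n/(8\log B)$. Assume that
\begin{equation}\label{eq:fast}
t\le\frac1{320\lambda}\left(\frac{\log n}{\log B}\right)^2.
\end{equation}
We will show that $F$ matches an obstruction. As $\log B=O(\log s)$, this proves the bound on $t$. The bound on $s$ follows because $t\le s$.

Choose $\tau\in[n]$ and $j\in J$ uniformly. Let $W_j$ consist of the $B^j$ rounds just before round $\tau$, and call $W_j\setminus W_{j-1}$ \emph{epoch $j$}. Let $\chi=1$ if the query of round $\tau$ is answered correctly, and $\chi=-1$ otherwise. Then $\E[\chi]\ge2\delta$. Call the outcome \emph{good} if all of the following hold:
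\begin{enumerate}
\item $\tau>\sqrt n$;
\item the rounds in $W_j$ make at most $\lambda sB^j$ probes;
\item the rounds in $W_{j-1}$ make at most $\lambda sB^{j-1}$ probes;
\item the query of round $\tau$ makes at most $\lambda t$ probes;
\item it probes at most $r$ distinct cells whose last write before round $\tau$ was in epoch $j$.
\end{enumerate}
The first condition fails with probability at most $1/\lambda$. Each round lies in $W_j$ for at most $B^j$ values of $\tau$, and the epochs are disjoint. So, by Markov's inequality, each other condition fails together with $\tau>\sqrt n$ with probability at most $1/\lambda$. Therefore $\E[\chi\cdot\mathbf 1_{\mathrm{good}}]\ge\delta$.

Let $X$ be the updates in epoch $j$, and let $q$ be the query of round $\tau$. Fix $\tau$, $j$, the random tape, and all operations other than $X$ and $q$, so that this expectation is still at least $\delta$. Call $X$ \emph{useful} if $\E_q[\chi\cdot\mathbf 1_{\mathrm{good}}]\ge\delta/2$. At least a $\delta/2$ fraction of all $X$ are useful, which is at least $(\delta/2)\,2^{wB^j/2}$ choices. Each useful $X$ satisfies conditions 2 and 3.

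\subsection{Step Three: Sampling the Cells}

Let $\sigma=\lceil\lambda sB^{j-1}\rceil$, so that $2r\le\sigma\le B^j/20$. Fix a useful $X$, and let $C_X$ be the set of cells last written in epoch $j$. Then $|C_X|\le B\sigma\le n^{2/3}$.

Group the good queries by the number of cells of $C_X$ that they probe. For some $i_X\le r$, the group with exactly $i_X$ such cells has $\sum\chi\ge\delta n/(2(r+1))$. Pad $C_X$ with dummy elements to size $B\sigma$, and sample a uniform subset of size $\sigma$. Every query in the group has all of its $i_X$ cells sampled with the same probability, which is at least $(2B)^{-r}$. So there is a set $C'_X\subseteq C_X$ of size at most $\sigma$ such that the queries of the group that avoid $C_X\setminus C'_X$ satisfy
\begin{equation}\label{eq:adv}
\sum\chi\ \ge\ \frac{\delta n}{2(r+1)}(2B)^{-r}\ \ge\ n^{9/10}.
\end{equation}
The last step uses \eqref{eq:fast}, which gives $r\le\log n/(40\log B)$ and hence $(2B)^r\le n^{1/20}$.

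The \emph{record} of $X$ lists the addresses, and the contents at the start of round $\tau$, of the cells in $C'_X$ and the cells written during $W_{j-1}$. It has at most $2\sigma$ entries, so there are at most $2^{5w\sigma}\le2^{wB^j/4}$ records. Some $n$ useful choices $X_1,\ldots,X_n$ therefore have the same record.

Let $M^*$ be the memory just before epoch $j$, overwritten by this record. For each $a$, it agrees with the true memory for $X_a$ outside $C_{X_a}\setminus C'_{X_a}$. Run each query $q\in\cQ$ separately on $M^*$. If it outputs an answer within $\lambda t\le n^{1/5}$ probes, let $g_q$ be that answer and let $A_q$ be the set of cells it probes. Otherwise let $g_q=0$ and $A_q=\emptyset$. Let $z_a$ be the first $\tau-1$ updates when $X=X_a$, and let $(C_a,C'_a,i_a)=(C_{X_a},C'_{X_a},i_{X_a})$. These data form an obstruction.

If either the run on $M^*$ or the true run for $X_a$ avoids $C_a\setminus C'_a$, then the two runs coincide. So the queries in $\cR_a$ with $g_q\ne0$ are exactly those summed in \eqref{eq:adv}, and for them $g_qF(z_aq)=\chi$. Hence $F$ matches the obstruction. This proves Theorem~\ref{thm:lb}. \qed

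\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
For the upper bound, use Theorem~\ref{thm:ds} with $b=\lceil t_u^{1/3}\rceil$. For the lower bound, we may assume that the query time is at most $t_u$. The first answer bit of some problem in the support satisfies $\Pi$. Apply Theorem~\ref{thm:lb} to that Boolean problem with $s=O(t_u)$.
\end{proof}

\end{document}
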